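\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{The maximum diameter of subset partition graphs in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K(n,d)$ be the maximum diameter of a $d$-dimensional subset partition graph on $n$ symbols with the strong adjacency, endpoint-count, and one-subset properties. Equivalently, $K(n,d)$ is the length of a longest induced path in the Johnson graph. We prove that $K(n,d)=\Theta\big(\frac1n\binom nd\big)$ for all $2\le d\le n-2$, with absolute constants, and that $K(n,d)\sim\frac1{d-1}\binom n{d-1}$ whenever $d=o(n)$. Sharp bounds were previously known for fixed $d$. We also show that the longest abstract spindles on $n$ symbols have length $\Theta(2^n/n^{3/2})$.
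\end{abstract}

\noindent{\small {\bf MSC:} 05C12, 05C38, 52B05, 90C05\\
{\bf Keywords:} subset partition graphs, Hirsch Conjecture, Johnson graph, snake-in-the-box}

\section{Introduction}\label{section:introduction}

Combinatorial abstractions of polytope graphs are used to find out which properties of polytopes can force a small diameter. The subject grew out of the Hirsch Conjecture, which Santos~\cite{Santos:Hirsch} disproved by means of polytopes called spindles. (A disproof of its polynomial version has recently been reported as well; see the introduction of~\cite{ChenWiebe}.) Kim~\cite{Kim} proposed \emph{subset partition graphs} as a common setting for such abstractions. In this setting a vertex of a simple $d$-polytope with $n$ facets becomes a $d$-subset of a set of $n$ symbols, and the properties of polytope graphs can be imposed one at a time.

The main theorem of~\cite{Kim}, whose construction is credited there to Santos, concerns three of these properties: strong adjacency, endpoint-count, and one-subset. It gives a lower bound of order $n^{d/4}$ for the maximum diameter $K(n,d)$ under these conditions. The same number is the maximum diameter of a strongly connected pure $(d-1)$-dimensional simplicial complex on $n$ vertices. After a series of improvements, Glock, Parczyk, Rathke, and Szab\'o~\cite{GPRS} determined it exactly when $d$ is fixed and $n$ is sufficiently large in terms of $d$.

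Questions of Hirsch type, however, concern dimensions that grow with $n$, and above all the case $n=2d$. In that case the earlier lower bounds known to us fall short of the upper bound by a factor exponential in $n$.

In this paper we determine the order of $K(n,d)$ in the whole range. Our main result (Theorem~\ref{theorem:general-lower}) is that
\[
K(n,d)\ \ge\ \left(1-O\!\left(\frac{\log^9 d}{d}\right)\right)\frac1n\binom nd
\qquad\text{for all } n\ge 2d,
\]
where the error term does not depend on $n$. Together with the fixed-dimension result and a counting bound, this gives $K(n,d)=\Theta(\frac1n\binom nd)$ for all $2\le d\le n-2$, and it gives the leading constant whenever $d=o(n)$ (Corollary~\ref{corollary:order}). The same lower bound holds for abstract spindles (Theorem~\ref{theorem:spindle}). We do not determine the leading constant when $d$ is proportional to $n$. There our two bounds differ asymptotically by the factor $n/(n-d)\le2$.

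\vskip12pt

\noindent{\bf Outline of this paper:} Section~\ref{section:previous} reviews the earlier bounds and the sources of our methods. Section~\ref{section:spg} contains the definitions and restates the problem in terms of induced paths. The bounds are proved in Section~\ref{section:bounds}, and Section~\ref{section:final} discusses what remains open.

\section{Previous bounds and methods}\label{section:previous}

\subsection{Diameter bounds}

Santos~\cite{Santos:Progress} raised the exponent in the bound of~\cite{Kim} from $d/4$ to about $2d/3$, and proved that $K(n,d)$ is at most
\[
U(n,d):=\frac1{d-1}\binom n{d-1}=\frac{d}{(d-1)(n-d+1)}\binom nd .
\]
Criado and Santos~\cite{CriadoSantos} showed that for each $d$ there are infinitely many $n$ with $K(n,d)\ge (n/(d+2))^{d-1}-3$, which has the correct exponent. For fixed $d$ and large $n$, Criado and Newman~\cite{CriadoNewman} narrowed the gap to a factor $O(d^2)$, and Bohman and Newman~\cite{BohmanNewman} proved $K(n,d)\sim U(n,d)$. As noted in~\cite{GPRS}, the latter also follows from~\cite{DLR}. The case $d=3$ was solved in~\cite{PRS}. In our notation, the strongest result in this line reads as follows.

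\begin{theorem}[{\cite[Theorem~1.1]{GPRS}}]\label{theorem:fixed}
For each $d\ge3$ there is an $n_0(d)$ such that
$K(n,d)=\big\lfloor U(n,d)-\frac d{d-1}\big\rfloor$ for all $n>n_0(d)$.
\end{theorem}

The formula also holds for $d=2$, where $K(n,2)=n-2$. We use Theorem~\ref{theorem:fixed} only to cover bounded $d$ in Corollary~\ref{corollary:order}.

For abstract spindles on $n$ symbols, Kim~\cite[Theorem~4.5]{Kim} obtained length $n^2/8$, and H\"ahnle~\cite{Hahnle} obtained length $2^{cn}$ for a small constant $c>0$. A further property, dimension reduction, changes the problem completely. It forces a quasi-polynomial upper bound~\cite{EHRR,Kim}, and Bogart and Kim~\cite{BogartKim} showed that almost quadratic diameter is possible when it is combined with strong adjacency and endpoint-count. We do not impose it here.

\subsection{Snakes, codes, and routing}

An induced path is also called a \emph{snake}. A hypercube contains snakes through a constant fraction of its vertices~\cite{Evdokimov,AbbottKatchalski}, and it can be covered by a bounded number of disjoint induced cycles~\cite{Wojciechowski}. Criado and Santos~\cite{CriadoSantos} contrast the first of these facts with their bound for the Johnson graph. Our main theorem is the analogue for the Johnson graph, where the correct fraction has order $1/n$.

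We use several known ideas. Following a Hamiltonian path in two copies of a graph at once, in order to destroy its chords, is the device behind~\cite[Theorem~4.4]{Kim}; see also~\cite{Hahnle,Santos:Progress}. Graham and Sloane~\cite{GrahamSloane} found $\frac1n\binom nd$ pairwise non-neighboring $d$-sets by prescribing the sum of the elements modulo $n$. Routing through a random intermediate point is due to Valiant~\cite{Valiant}. H\"ahnle~\cite{Hahnle} used the Local Lemma to keep random connecting paths apart, and for that purpose we use the following theorem.

\begin{theorem}[Haxell~\cite{Haxell}]\label{theorem:haxell}
Let $\Delta$ be a positive integer. Suppose that the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$. Then the graph has an independent set with one vertex in each class.
\end{theorem}

\section{Subset partition graphs}\label{section:spg}

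Let $S$ be a set of $n$ \emph{symbols}. Two subsets of $S$ are \emph{neighbors} if one arises from the other by exchanging a single symbol for another. The \emph{Johnson graph} $J(n,d)$ is the graph of this relation on $\binom Sd$.

\begin{definition}[\cite{Kim}]
A $d$-dimensional \emph{subset partition graph} on $S$ is a connected graph $G$ whose vertices are the non-empty classes of a partition of a family $\mathcal A\subseteq\binom Sd$.
\end{definition}

The properties that concern us are these:
\begin{itemize}
\item {\bf adjacency:} neighbors in $\mathcal A$ lie in equal or adjacent vertices of $G$.
\item {\bf strong adjacency:} adjacency holds, and every edge of $G$ is witnessed by a pair of neighbors, one in each endpoint.
\item {\bf endpoint-count:} no $(d-1)$-set lies in three members of $\mathcal A$.
\item {\bf one-subset:} each vertex of $G$ consists of a single $d$-set.
\item {\bf spindle:} $n=2d$, and $\mathcal A$ has two distinguished complementary members, the \emph{apices}. Their distance in $G$ is the \emph{length} of $G$.
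\end{itemize}
Let $K(n,d)$ be the maximum diameter under strong adjacency, endpoint-count, and one-subset. For even $n$, let $L(n)$ be the maximum length when the spindle property is added. The next observation is standard; compare~\cite[Corollary~2.7]{Santos:Progress}.

\begin{lemma}\label{lemma:snake}
The number $K(n,d)$ is the largest length of a snake in $J(n,d)$, and $L(2d)$ is the largest length of a snake in $J(2d,d)$ with complementary ends. Moreover, $K(n,d)=K(n,n-d)$.
\end{lemma}
\begin{proof}
Strong adjacency and one-subset together say that $G$ is an induced subgraph of $J(n,d)$, so its shortest paths are snakes. Conversely, a snake has both properties. It also satisfies endpoint-count, because three $d$-sets through one $(d-1)$-set form a triangle. Finally, complementation is an isomorphism from $J(n,d)$ to $J(n,n-d)$.
\end{proof}

\section{Upper and lower bounds}\label{section:bounds}

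\subsection{Upper bound}

The upper bound is the count of Santos~\cite{Santos:Progress}. We include it to point out that it needs only adjacency.

\begin{theorem}\label{theorem:upper}
For $d\ge2$, a $d$-dimensional subset partition graph on $n$ symbols with the adjacency property has diameter less than $U(n,d)$.
\end{theorem}
\begin{proof}
Take a shortest path of length $t$ and choose a $d$-set $A_i$ in its $i$th vertex, $0\le i\le t$. By adjacency, $A_i$ and $A_j$ have no common $(d-1)$-subset if $|i-j|\ge2$. They have at most one if $|i-j|=1$. Hence $d+t(d-1)\le\binom n{d-1}$.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{theorem:general-lower}
There is an absolute constant $C$ such that, for all $d\ge2$ and $n\ge2d$,
\[
K(n,d)\ \ge\ \left(1-\frac{C\log^9d}{d}\right)\frac1n\binom nd .
\]
\end{theorem}

The proof has three steps. First we cover almost all relevant subsets of a small set $T\subseteq S$ by disjoint long snakes, and color these snakes with $o(n)$ colors. Next we extend them to $d$-sets and select a residue class as Graham and Sloane do, with the color taking the place of the sum over $T$. The selected snakes have no edges between them and contain about $\frac1n\binom nd$ sets in total. Finally we join them into one snake through a part of $J(n,d)$ that has been kept empty.

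By enlarging $C$, we may assume that $d$ exceeds any given absolute constant. All implied constants below are absolute. Let $b$ be the even integer with $n/d\le b<n/d+2$, and put
\begin{gather*}
\ell=\lceil\log_2d\rceil,\qquad w=2\ell,\qquad a=6\ell^2,\qquad k=64a,\\
M=b^a,\qquad \Lambda=b^{5\ell^2},\qquad N=M-2\Lambda .
\end{gather*}
Then $2\le b\le 2n/d$ and $n\le bd\le b^{\ell+1}$. We assume $d\ge8k$ and $\ell\ge12$, so that $(\ell+1)(4\ell+7)\le5\ell^2$. It follows that
\begin{equation}\label{equation:parameters}
\Lambda\ge n^{2w+7}\qquad\text{and}\qquad \Lambda/M=b^{-\ell^2}\le 1/d .
\end{equation}

\subsubsection*{Step 1: Tracks and their colors}

Choose disjoint \emph{blocks} $T_0,T_1,\dots,T_k\subseteq S$ with $|T_0|=kb$ and $|T_1|=\dots=|T_k|=b$. This is possible because $2kb\le4kn/d\le n/2$. Let $T$ be their union, let $R=S\setminus T$, and fix a set $W\subseteq T_0$ of size $w$. Identify each of $T_1,\dots,T_k$ with $\Z_b$.

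Suppose that $X\subseteq T$ meets at least $2a$ of the blocks $T_1,\dots,T_k$ in exactly one symbol. We call the first $2a$ such blocks \emph{active}. The symbols of $X$ in the first $a$ active blocks form a vector $u\in\Z_b^a$, and those in the other $a$ form a vector $v\in\Z_b^a$. The \emph{frame} $F$ of $X$ consists of the list of active blocks and the part of $X$ outside them. We write $X=(F,u,v)$. Each frame occurs with all $M^2$ pairs $(u,v)$, and it determines the numbers $|X\cap T_j|$ and $|X\cap W|$. A frame is \emph{good} if
\[
|X|\le8k,\qquad |X\cap T_0|\ge w,\qquad |X\cap W|\le w-2 .
\]

\begin{lemma}\label{lemma:good}
For all but at most $\frac1d\binom nd$ of the sets $A\in\binom Sd$, the set $A\cap T$ has a frame and this frame is good.
\end{lemma}
\begin{proof}
Put $p=d/n$, so that $p\le\frac12$ and $1\le pb\le2$. A uniformly random $d$-set contains at least $w-1$ symbols of $W$ with probability at most $wp^{w-1}\le4\ell/d^2$.

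For the other conditions, first let $A$ contain each symbol independently with probability $p$. Since $1-p\ge4^{-p}$, each of $T_1,\dots,T_k$ meets $A$ in exactly one symbol with probability $bp(1-p)^{b-1}\ge\frac1{16}$. So the expected number of such blocks is at least $4a$. The expectation of $|A\cap T_0|$ is at least $k\ge2w$, and that of $|A\cap T|$ lies between $2k$ and $4k$. By the Chernoff bounds, with probability $1-e^{-\Omega(\ell^2)}$ the set $A\cap T$ has a frame, $|A\cap T_0|\ge w$, and $|A\cap T|\le8k$.

The most likely value of $|A|$ is $d$, and the variance is at most $d$. Chebyshev's inequality therefore gives $\Pr(|A|=d)\ge\frac34(4\sqrt d+1)^{-1}\ge1/d$. After conditioning on $|A|=d$, the total failure probability is at most $4\ell/d^2+de^{-\Omega(\ell^2)}\le1/d$.
\end{proof}

A \emph{unit vector} is a vector with one coordinate $\pm1$ and all others $0$. For every $j$, the points of $\Z_b^j$ can be listed so that consecutive points differ by a unit vector (the reflected Gray code). Let $x_1,\dots,x_\Lambda$ and $y_1,\dots,y_t$ be such lists for $\Z_b^{5\ell^2}$ and $\Z_b^{\ell^2}$, and view $\Z_b^a$ as the product of these two groups. Traverse the rows $\{(x_i,y_j):1\le i\le\Lambda\}$ for $j=2,\dots,t-1$, alternately forwards and backwards. The result is a list
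\[
g_1,\dots,g_N
\]
of distinct points of $\Z_b^a$ in which consecutive points differ by a unit vector. The rows $j=1$ and $j=t$ are unused. Hence, whenever $i\le\Lambda$ or $i>N-\Lambda$, we can fix a point $g_i^*$ that is \emph{not in the list} and differs from $g_i$ by a unit vector.

Since $b$ is even, the coordinate sum of a vector in $\Z_b^a$ has a well-defined parity, and unit vectors are odd.

\begin{definition}
Let $F$ be a good frame and let $z\in\Z_b^a$ be even. The \emph{track} $\tau(F,z)$ is the sequence $X_1,X_1',X_2,X_2',\dots,X_{N-1}',X_N$, where
\[
X_i=(F,\,g_i,\,g_i+z),\qquad X_i'=(F,\,g_{i+1},\,g_i+z).
\]
The sets $X_i$ with $i\le\Lambda$ are its \emph{initial ports}, and those with $i>N-\Lambda$ are its \emph{final ports}.

Each port $X_i$ is given a \emph{tail}. The tail begins with $(F,g_i^*,g_i+z)$. It continues by exchanging a symbol of $T_0\setminus W$ for a missing symbol of $W$, in some fixed order, until it reaches a set containing $W$.
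\end{definition}

The tail exists because $|X_i\cap T_0|\ge w$. It is a path of at most $w+1$ sets, and its first set is a neighbor of the port.

\begin{lemma}\label{lemma:tracks}
The tracks are pairwise disjoint snakes, and no set of a tail lies on a track. For each good frame, the tracks contain at least $(1-3/d)M^2$ of the sets with that frame.
\end{lemma}
\begin{proof}
Consecutive sets of a track are neighbors. Two neighbors with the same frame agree in $u$ or in $v$. Along a track, each value of $u$ or of $v$ is taken by one set or by two consecutive sets. So a track is a snake.

If $(F,u,v)$ lies on $\tau(F,z)$, then
\begin{equation}\label{equation:recover}
z=\begin{cases}v-u&\text{if $v-u$ is even,}\\ v-g_i&\text{if $v-u$ is odd and $u=g_{i+1}$.}\end{cases}
\end{equation}
Thus $(u,v)$ determines $z$, and the tracks are disjoint. All sets in the tail of $X_i$ have the same active blocks as $X_i$ and have $u=g_i^*$, so they lie on no track. Lastly, the $M/2$ tracks of a frame contain $\frac M2(2N-1)\ge(1-3\Lambda/M)M^2$ sets, and we apply~\eqref{equation:parameters}.
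\end{proof}

Let $D_0\subseteq\Z_b^a$ consist of $0$ and the unit vectors, and let $D_1$ consist of the vectors with at most one non-zero coordinate. Two distinct tracks $\tau(F,z)$ and $\tau(F',z')$ \emph{conflict} if
\begin{enumerate}
\item[(a)] $F=F'$ and $z-z'\in D_0+D_0+D_1$, or
\item[(b)] $z=z'$ and $F'$ arises from $F$ by one exchange inside an inactive block (possibly $T_0$).
\end{enumerate}
This relation is symmetric, and each track conflicts with at most $(2a+1)^2ab+8k\cdot kb=O(\ell^6b)$ others. So we can greedily assign to each track $\tau$ one of $O(\ell^6b)$ values $\varphi(\tau)$, with different values on conflicting tracks. For $X\subseteq T$ put
\[
\rho(X)=\sum_{j=0}^kj\,|X\cap T_j|\ \bmod (k+1).
\]
This function is constant on a track together with all of its tails. The \emph{color} of $\tau$ is the triple $(\varphi(\tau),\rho(X),|X\cap W|)$, where $X$ is any set on $\tau$. Number the possible colors $0,\dots,m-1$, and write $c(\tau)$ for the number of the color of $\tau$. Then
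\begin{equation}\label{equation:colors}
m=O(\ell^9b)=O(\ell^9n/d).
\end{equation}

\begin{lemma}\label{lemma:local}
Let $\tau$ and $\tau'$ be tracks of the same color. Let $Y$ lie on $\tau$ or on one of its tails, let $Y'$ lie on $\tau'$, and suppose that $Y$ and $Y'$ are neighbors. Then $\tau=\tau'$. If $Y$ lies on the tail of the port $X_i$, then $Y'$ is $X_i$ or $X_i'$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(F,z)$ and $\tau'=\tau(F',z')$. An exchange between two different blocks changes $\rho$, so $Y$ and $Y'$ differ by an exchange inside one block. They therefore have the same active blocks. Let $(u,v)$ and $(u',v')$ be their pairs of vectors. Either these pairs are equal and the frames differ by one exchange, or the frames are equal and the pairs differ in exactly one coordinate.

Suppose first that $Y$ lies on $\tau$. If the pairs are equal, then $z=z'$ by~\eqref{equation:recover}, and the tracks conflict by (b). This is impossible, so $F=F'$. We now have
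\begin{equation}\label{equation:close}
v-u\in z+D_0,\qquad v'-u'\in z'+D_0,\qquad (v-u)-(v'-u')\in D_1 .
\end{equation}
Hence $z-z'\in D_0+D_0+D_1$. Since the tracks do not conflict by (a), they are equal.

Suppose next that $Y$ lies on the tail of $X_i$. Then $u=g_i^*\ne u'$, so $Y$ has frame $F'$ and $v'=v=g_i+z$. The tracks have the same color, so $|Y\cap W|=|Y'\cap W|=|X_i\cap W|$. This forces $Y$ to be the first set of the tail, and thus $F=F'$. Because $g_i-g_i^*$ is a unit vector,~\eqref{equation:close} holds again, and $\tau=\tau'$. The only sets on $\tau$ with second vector $g_i+z$ are $X_i$ and $X_i'$.
\end{proof}

\subsubsection*{Step 2: A dense family of snakes}

Give the symbols of $R$ the \emph{labels} $m,m+1,\dots,m+|R|-1$, and let $\lambda(B)$ be the sum of the labels in $B\subseteq R$. Put $q=n+2m$. Modulo $q$, the labels are distinct, and no label is congruent to an integer of absolute value less than $m$.

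Let $\tau$ be a track, and let $B\subseteq R$ be such that $|X\cup B|=d$ for the sets $X$ on $\tau$. Adding $B$ to every set of $\tau$ gives a snake in $J(n,d)$, the \emph{lift} $(\tau,B)$. Its ports and tails are obtained by adding $B$ as well. The \emph{residue} of the lift is
\[
c(\tau)+\lambda(B)\ \bmod q .
\]
By Lemmas~\ref{lemma:good} and~\ref{lemma:tracks}, the lifts are disjoint and together contain at least $(1-4/d)\binom nd$ sets. Choose a most frequent residue $r$, and let $P_1,\dots,P_h$ be the lifts with residue $r$, in any order. Then
\begin{equation}\label{equation:count}
h(2N-1)\ \ge\ \Big(1-\frac4d\Big)\frac1q\binom nd .
\end{equation}
Call the first $2\Lambda$ sets of $P_j$ its \emph{initial segment}, the last $2\Lambda$ sets its \emph{final segment}, and the other $2N-1-4\Lambda$ sets its \emph{middle}. Let
\[
\mathcal P=P_1\cup\dots\cup P_h,\qquad \cZ=\{A\in\tbinom Sd:W\subseteq A\}.
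\]
Every tail ends in $\cZ$.

\begin{lemma}\label{lemma:global}
The following statements hold.
\begin{enumerate}
\item No edge of $J(n,d)$ joins two different snakes $P_j$.
\item The tail of an initial (respectively, final) port of $P_j$ is disjoint from $\mathcal P$, and all of its neighbors in $\mathcal P$ lie in the initial (respectively, final) segment of $P_j$.
\item No set in $\cZ$ belongs to $\mathcal P$ or has a neighbor in $\mathcal P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 3 holds because a set in $\mathcal P$ has at most $w-2$ symbols in $W$. The disjointness in statement 2 follows from Lemma~\ref{lemma:tracks}.

Let $(\tau,B)$ and $(\tau',B')$ be lifts with residue $r$. Suppose that $Y\cup B$ and $Y'\cup B'$ are neighbors, where $Y$ lies on $\tau$ or on one of its tails, and $Y'$ lies on $\tau'$. We have
\begin{equation}\label{equation:residue}
c(\tau)-c(\tau')\equiv\lambda(B')-\lambda(B)\pmod q .
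\end{equation}
If a symbol of $T$ is exchanged with a symbol of $R$, then the right side is plus or minus a label. This is impossible, since $|c(\tau)-c(\tau')|<m$. If two symbols of $R$ are exchanged, then the right side is non-zero modulo $q$. But in that case $Y=Y'$, so $\tau=\tau'$ by Lemma~\ref{lemma:tracks}, and the left side is zero.

So two symbols of $T$ are exchanged. Then $B=B'$, and~\eqref{equation:residue} gives $c(\tau)=c(\tau')$. Statements 1 and 2 now follow from Lemma~\ref{lemma:local}.
\end{proof}

\subsubsection*{Step 3: Joining the snakes}

The family $\cZ$ induces a copy of $J(n-w,d-w)$, which is vertex-transitive and has diameter $d-w$. A \emph{random route} from $A\in\cZ$ is obtained by choosing a target $Z\in\cZ$ uniformly, and then a shortest path from $A$ to $Z$ in $\cZ$ uniformly. For every $d$-set $A^*$,
\begin{equation}\label{equation:route}
\sum_{A\in\cZ}\Pr(\text{the random route from $A$ contains $A^*$})\ \le\ d .
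\end{equation}
Indeed, the sum is zero if $A^*\notin\cZ$. By symmetry it has the same value for all $A^*\in\cZ$, and averaging over $A^*$ shows that this value is the expected number of sets on a route.

For $1\le j<h$ we define a random \emph{connector} $Q_j$. Choose a final port of $P_j$, an initial port of $P_{j+1}$, and a target $Z\in\cZ$, uniformly and independently. Let $Q_j$ consist of the tails of the two ports, together with uniformly chosen shortest paths in $\cZ$ from the last sets of these tails to $Z$. A connector is connected and has at most $2(w+1)+2(d-w)\le2n$ sets. Two families of $d$-sets \emph{touch} if they share a set or if some edge of $J(n,d)$ joins them.

\begin{lemma}\label{lemma:connect}
There are outcomes of $Q_1,\dots,Q_{h-1}$ of which no two touch.
\end{lemma}
\begin{proof}
A tail stays within distance $w+1$ of its port. A ball of this radius in $J(n,d)$ has at most $(1+d(n-d))^{w+1}\le n^{2w+2}$ sets, and the ports of $P_1,\dots,P_h$ are all distinct. So any given $d$-set lies on the tails of at most $n^{2w+2}$ ports.

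Each port can be used by at most one connector, which chooses it with probability $1/\Lambda$. Given the port, the path from the end of its tail to the target is a random route. Fix a $d$-set $A^*$. Counting tails and routes separately, and using~\eqref{equation:route} and~\eqref{equation:parameters}, we obtain
\begin{equation}\label{equation:load}
\sum_j\Pr(A^*\in Q_j)\ \le\ \frac{n^{2w+2}+d\,n^{2w+2}}{\Lambda}\ \le\ \frac{n^{2w+3}}\Lambda\ \le\ n^{-4}.
\end{equation}
If $Q$ is any family of at most $2n$ sets, then at most $2n^3$ sets belong to $Q$ or have a neighbor in $Q$. Therefore
\begin{equation}\label{equation:touch}
\sum_j\Pr(Q_j\text{ touches }Q)\ \le\ \frac2n\ \le\ \frac12 .
\end{equation}

The finitely many probabilities of the outcomes are rational, so they have a common denominator of the form $2\Delta$. For each $j$, form a class of $2\Delta$ vertices in which an outcome of $Q_j$ of probability $\pi$ is represented $2\Delta\pi$ times. Join two vertices of different classes if their outcomes touch. By~\eqref{equation:touch}, the maximum degree is at most $\Delta$. Theorem~\ref{theorem:haxell} gives the required outcomes.
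\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general-lower}]
Fix connectors as in Lemma~\ref{lemma:connect}, and let $\Gamma$ be the subgraph of $J(n,d)$ induced by $\mathcal P\cup Q_1\cup\dots\cup Q_{h-1}$. By Lemma~\ref{lemma:global}, the connector $Q_j$ is disjoint from $\mathcal P$. It is joined to the final segment of $P_j$, to the initial segment of $P_{j+1}$, and to no other part of $\mathcal P$. There are no edges between different snakes $P_j$ or between different connectors.

Thus $\Gamma$ is connected, and each set in the middle of any $P_j$ separates the first set of $P_1$ from the last set of $P_h$. A shortest path in $\Gamma$ between these two sets is a snake in $J(n,d)$, and it passes through every middle set. Since $2N-1\ge M$, it follows from~\eqref{equation:parameters} and~\eqref{equation:count} that its length is at least
\begin{equation}\label{equation:length}
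h(2N-1-4\Lambda)\ \ge\ \Big(1-\frac4d\Big)^2\frac1{n+2m}\binom nd\ \ge\ \Big(1-\frac8d-\frac{2m}n\Big)\frac1n\binom nd .
\end{equation}
The theorem follows from~\eqref{equation:colors} and Lemma~\ref{lemma:snake}.
\end{proof}

\begin{corollary}\label{corollary:order}
The function $K(n,d)$ has the following properties.
\begin{enumerate}
\item For every $\varepsilon>0$ there is an $n_0$ such that, for all $n\ge n_0$ and all $2\le d\le n/2$,
\[
\Big(1-\frac dn-\varepsilon\Big)U(n,d)\ \le\ K(n,d)\ \le\ U(n,d).
\]
In particular, $K(n,d)\sim\frac1{d-1}\binom n{d-1}$ whenever $2\le d=o(n)$.
\item There is an absolute constant $\kappa>0$ such that, for all $2\le d\le n-2$,
\[
\frac\kappa n\binom nd\ \le\ K(n,d)\ \le\ \frac4n\binom nd .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
The upper bound in statement 1 is Theorem~\ref{theorem:upper}. For the lower bound, note that $\frac1n\binom nd\ge(1-\frac1d)(1-\frac dn)U(n,d)$. So Theorem~\ref{theorem:general-lower} settles all $d$ above some $d_0(\varepsilon)$. The finitely many remaining values of $d$ are covered, for large $n$, by Theorem~\ref{theorem:fixed} and the formula $K(n,2)=n-2$.

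For statement 2 we may assume $d\le n/2$, by Lemma~\ref{lemma:snake}. Then $\frac1n\binom nd\le U(n,d)\le\frac4n\binom nd$. Apply statement 1 with $\varepsilon=\frac14$, and use $K(n,d)\ge1$ for the finitely many pairs with $n<n_0$.
\end{proof}

\subsection{Spindles}

With one more connector, the two ends of the snake can be made complementary.

\begin{theorem}\label{theorem:spindle}
There is an absolute constant $C'$ such that, for all even $n\ge4$,
\[
\left(1-\frac{C'\log^9n}{n}\right)\frac1n\binom n{n/2}\ \le\ L(n)\ \le\ \frac{2n}{n^2-4}\binom n{n/2}.
\]
In particular, $L(n)=\Theta(2^n/n^{3/2})$.
\end{theorem}
\begin{proof}
The upper bound is $U(n,n/2)$. For the lower bound, let $n=2d$ be large and carry out Steps 1 and 2. Here $b=2$, $|R|=2d-4k$, and $q=O(d)$.

We first find a lift with residue $r$ whose sets avoid $W$. Take $w$ symbols from $T_0\setminus W$ and one symbol from each of $T_1,\dots,T_{2a}$. This set has a good frame. Let $\tau$ be a track with this frame, and put $s=d-w-2a$. The labels are consecutive integers, so on the $s$-subsets of $R$ the function $\lambda$ takes $s(|R|-s)+1$ consecutive values. This number exceeds $(d-8k)^2\ge q$. Hence some lift of $\tau$ has residue $r$. Order the lifts so that this one is $P_h$.

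Define an additional random connector $Q_0$. Choose a final port $A$ of $P_h$, an initial port of $P_1$, and a target $Z\in\cZ$, uniformly and independently. Note that $S\setminus A\in\cZ$. Let $Q_0$ consist of the tail of the chosen port of $P_1$, together with uniformly chosen shortest paths in $\cZ$ to $Z$ from the end of this tail and from $S\setminus A$. We record $A$ as part of the outcome.

No other connector uses an initial port of $P_1$, so this tail and its route are already allowed for in~\eqref{equation:load}. By~\eqref{equation:route}, the route from $S\setminus A$ adds at most $d/\Lambda$ to the sum in~\eqref{equation:load}, which therefore remains at most $n^{2w+3}/\Lambda$. Also $|Q_0|\le2n$. The proof of Lemma~\ref{lemma:connect} now gives outcomes of $Q_0,\dots,Q_{h-1}$ of which no two touch.

By Lemma~\ref{lemma:global}, the connector $Q_0$ is disjoint from $\mathcal P$ and is joined to it only at the initial segment of $P_1$. In the graph induced by $\mathcal P\cup Q_0\cup\dots\cup Q_{h-1}$, a shortest path from $S\setminus A$ to $A$ therefore passes through every middle set. It is a snake with complementary ends, and~\eqref{equation:length} bounds its length from below.
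\end{proof}

\section{Final remarks and open problems}\label{section:final}

Kim~\cite[Problem~5.1]{Kim} asked for an upper bound on the diameter under strong adjacency and endpoint-count, without the one-subset property. Theorem~\ref{theorem:upper} applies to that class, and our snakes belong to it. So Corollary~\ref{corollary:order} holds for that class too, and the counting bound is optimal for it up to an absolute constant.

What remains is the leading constant in high dimension.

\begin{problem}
Is $K(n,d)\sim U(n,d)$ as $n\to\infty$, uniformly for $2\le d\le n/2$? In particular, is $K(2d,d)\sim\frac1d\binom{2d}d$?
\end{problem}

Our lower bound for $n=2d$ is asymptotically half of this value. The same factor $n/(n-d+1)$ separates the Graham--Sloane bound $\frac1n\binom nd$ from the packing bound $\frac1d\binom n{d-1}$ for constant weight codes of minimum distance four. A positive answer would give a family of $d$-subsets of a $2d$-set that covers almost every $(d-1)$-set exactly once, that is, an approximate Steiner system $S(d-1,d,2d)$. We do not know whether such families exist for large $d$.

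One may also strengthen endpoint-count by requiring each $(d-1)$-set to lie in either none or exactly two members of $\mathcal A$, as it does for a bounded simple polytope. The family $\mathcal A$ is then a pseudomanifold without boundary. For fixed $d$, the maximum diameter of these is known asymptotically~\cite{BohmanNewman}.

\begin{problem}
Determine the order of the maximum diameter of a $(d-1)$-dimensional pseudomanifold without boundary on $n$ vertices, uniformly for $d\le n/2$.
\end{problem}

\end{document}
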